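\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\eps}{\varepsilon}
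\newcommand{\E}[2]{\mathbb{E}\left[ {#1} \mid {#2} \right]}
\newcommand{\UClim}{\operatorname*{UC-lim}}

\title{A simpler proof of large intersections for polynomial patterns in rings of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ackelsberg and Bergelson proved Khintchine-type recurrence theorems for two classes of polynomial patterns in the ring of integers of a number field. We give simpler proofs of both theorems at full strength.
\begin{enumerate}[1.]
\item For linearly independent, jointly intersective polynomials, the proof is self-contained and uses neither nilmanifolds nor degree lowering. The new ingredient is a one-page argument about joinings whose coefficients on eigenfunctions tend to zero.
\item For the patterns $\{rp, sp\}$ and $\{rp, sp, (r+s)p\}$, we still use the Host--Kra structure theorem and Leibman's equidistribution theorem. We do not reduce to totally ergodic systems or quote any limit formula. A commutator identity derives the four-point case from the three-point case.
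\end{enumerate}
The argument about joinings also gives a short proof of the Ackelsberg--Bergelson equidistribution theorem for connected nilsystems.
\end{abstract}

\section{Introduction}

\subsection{Background and main results}

Khintchine \cite{kh} showed that a set $A$ in a probability measure-preserving system satisfies $\mu(A \cap T^{-n}A) > \mu(A)^2 - \eps$ for a set of times $n$ with bounded gaps. Furstenberg's multiple recurrence theorem \cite{fu} gives a positive lower bound for longer progressions, but not the bound that independence would predict. Bergelson, Host, and Kra \cite{bhk} found that in ergodic systems the predicted bound holds for progressions of three and four points and can fail for five. Polynomial versions are due to Frantzikinakis and Kra \cite{fk2}, for linearly independent polynomials, and to Frantzikinakis \cite{fra}, for multiples of a single polynomial. Ackelsberg and Bergelson \cite{ab} extended both results to rings of integers.

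Throughout, $K$ is a number field and $\O$ is its ring of integers. A \emph{system} $(X, \B, \mu, T)$ is a measure-preserving action of $(\O,+)$ on a probability space. A subset of $\O$ is \emph{syndetic} if $\O$ is a finite union of its translates. A polynomial over $K$ is \emph{$\O$-valued} if its values at points with coordinates in $\O$ lie in $\O$. Such polynomials $p_1, \dots, p_k \in K[x]$ are \emph{jointly intersective} if for each $m \in \N$ some $\xi \in \O$ has $p_1(\xi), \dots, p_k(\xi) \in m\O$. When $k=1$ one says \emph{intersective}. The main results of \cite{ab} are the following.

\begin{mainthm}[\cite{ab}] \label{thm: A}
Let $p_1, \dots, p_k \in K[x]$ be $\O$-valued, linearly independent, and jointly intersective. For every system, every $A \in \B$, and every $\eps > 0$, the inequality
\[
\mu\left( A \cap T^{-p_1(n)}A \cap \dots \cap T^{-p_k(n)}A \right) > \mu(A)^{k+1} - \eps
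\]
holds for a syndetic set of $n \in \O$.
\end{mainthm}

\begin{mainthm}[\cite{ab}] \label{thm: B}
Let $p \in K[x]$ be $\O$-valued and intersective, and let $r \ne s$ be nonzero elements of $\O$. For every ergodic system, every $A \in \B$, and every $\eps > 0$, the inequality
\[
\mu\left( A \cap T^{-rp(n)}A \cap T^{-sp(n)}A \right) > \mu(A)^3 - \eps
\]
holds for a syndetic set of $n \in \O$. When $s/r \in \Q$, so does the inequality
\[
\mu\left( A \cap T^{-rp(n)}A \cap T^{-sp(n)}A \cap T^{-(r+s)p(n)}A \right) > \mu(A)^4 - \eps.
\]
\end{mainthm}

We give simpler proofs of these two theorems. No result of \cite{ab} is used.

\subsection{Method}

We write $\UClim_n a(n)$ for the common limit, if there is one, of the averages of $a$ along all F{\o}lner sequences. Let $\calK_m$ be the $\sigma$-algebra of sets invariant under $m\O$. The \emph{rational Kronecker factor} is $\calK_{rat} = \bigvee_m \calK_m$. Polynomials $p_1, \dots, p_k$ are \emph{independent} if $1, p_1, \dots, p_k$ are linearly independent over $K$. Theorem \ref{thm: A} follows quickly from the next result, which is \cite[Theorem C]{ab} when $\ell = 1$ and the system is ergodic.

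\begin{mainthm} \label{thm: C}
Let $p_1, \dots, p_k \in K[x_1, \dots, x_\ell]$ be $\O$-valued and independent. In any system, if $f_1, \dots, f_k \in L^\infty(\mu)$ and $\E{f_i}{\calK_{rat}} = 0$ for some $i$, then
\[
\UClim_{n \in \O^\ell} \prod_{i=1}^k T^{p_i(n)} f_i = 0 \quad \text{in } L^2(\mu).
\]
\end{mainthm}

The proof in \cite{ab} passes to nilsystems by Bergelson's PET induction \cite{pet} and the structure theorem. It then passes to totally ergodic nilsystems and, by Leibman's theorem, to unipotent maps of tori, where equidistribution is checked in coordinates. Best and Ferr\'e Moragues \cite{bf} treated the totally ergodic case without nilsystems. They followed Frantzikinakis \cite{fra-je}, who had brought the degree lowering method of Peluse and Prendiville \cite{pe, pp} into ergodic theory. Theorem \ref{thm: A}, however, concerns systems that may have infinitely many rational eigenvalues. As is pointed out in \cite{fra-je}, the passage to such systems there still relies on the structure theorem.

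Of these ingredients we keep only PET induction, and we include its proof. The averages in Theorem \ref{thm: C} define a self-joining of the system. Its coefficients on eigenfunctions are Weyl sums, so they tend to zero at infinity. Theorem \ref{thm: joining} shows, from this property alone, that integration against the joining is \emph{jointly weakly continuous} on the functions that survive PET induction. Invariance then allows us to replace these functions by weak limits of their translates, and so by their projections to the Kronecker factor. Rational eigenvalues need no separate treatment.

Theorem \ref{thm: joining} is close in spirit to the quasi-disjointness of distal systems, due to Berg \cite{berg} and extended by Moreira, Richter, and Robertson \cite{mrr}. That property concerns joinings that project to the product measure on the Kronecker factors. The classes of functions we use are a variant of Tao's uniformly almost periodic functions \cite{tao}. The principle that eigenfunctions decide joint ergodicity is that of \cite{fra-je}.

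For Theorem \ref{thm: B} we quote two general results, the structure theorem and Leibman's theorem, as do \cite{fra} and \cite{ab}. From \cite{fra} we also take the ideas of comparing $p(n)$ with $n$ and of weighting by almost periodic functions. Two things are simpler. First, we compare orbits one point at a time, inside the ideals $j!\O$ as $j \to \infty$. This removes the reduction to totally ergodic systems. Second, we do not need the limit formulas of \cite{abb}, on which the proof in \cite{ab} rests. After weighting, the distribution of three points determines that of four.

\subsection{Outline of the paper}

Section \ref{sec: prelim} contains standard material. Section \ref{sec: factors} proves Theorem \ref{thm: C} and the comparison between $p(n)$ and $n$. Theorems \ref{thm: A} and \ref{thm: B} are deduced in Section \ref{sec: large}. Section \ref{sec: equi} recovers the equidistribution theorem of \cite{ab}. A reader interested only in Theorem \ref{thm: A} may skip Sections \ref{sec: nil}, \ref{sec: compare}, \ref{sec: B}, and \ref{sec: equi}.

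\section{Preliminaries} \label{sec: prelim}

We write $T^nf = f \circ T^n$ and $e(x) = e^{2\pi i x}$. After passing to the factor generated by the functions at hand, we may assume that $X$ is a compact metric space and that each $T^n$ is continuous.

\subsection{Invariant means}

A \emph{mean} is a positive linear functional on bounded functions that sends $1$ to $1$. The symbol $\M_n$ always denotes a translation-invariant mean in the variable $n$. Averaging along a F{\o}lner sequence $(\Phi_N)$ and taking a limit along a non-principal ultrafilter gives such a mean. Hence $\UClim_n a(n) = 0$ if $\M_n a(n) = 0$ for every $\M$.

Let $\M'$ be an invariant mean obtained in the same way from the averages $|\Phi_N|^{-2} \sum_{h,h' \in \Phi_N} a(h-h')$. If $(x_n)$ is bounded in a Hilbert space and $\|y\| \le 1$, then
\begin{equation} \label{eq: vdC}
\left| \M_n \langle x_n, y \rangle \right|^2 \le \M'_h \left| \M_n \langle x_{n+h}, x_n \rangle \right|.
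\end{equation}
This is van der Corput's inequality: replace $x_n$ by $|\Phi_N|^{-1} \sum_{h \in \Phi_N} x_{n+h}$ and apply Cauchy--Schwarz.

For a finite set $F$ of characters of $\O$, let
\[
S(F,\delta) = \{ t \in \O : |\gamma(t) - 1| \le \delta \text{ for all } \gamma \in F \}.
\]
By the pigeonhole principle, $\O$ is covered by $\lceil 2\pi/\delta \rceil^{|F|}$ translates of this set. Therefore
\begin{equation} \label{eq: Bohr}
\M_t \, 1_{S(F,\delta)}(t) \ge \lceil 2\pi/\delta \rceil^{-|F|}.
\end{equation}

\subsection{Kronecker factors}

For a square-integrable function $w$ on any system and a character $\gamma$ of $\O$, let $w_\gamma$ be the projection of $w$ to the $\gamma$-eigenspace. Wiener's lemma states that
\begin{equation} \label{eq: Wiener}
\M_h \left| \langle T^h w, w' \rangle \right|^2 = \sum_\gamma \left| \langle w_\gamma, w'_\gamma \rangle \right|^2.
\end{equation}
The eigenfunctions span $L^2(\calZ_1)$, where $\calZ_1$ is the \emph{Kronecker factor}. Those whose eigenvalue has finite order span $L^2(\calK_{rat})$.

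In an ergodic system each eigenspace is spanned by a function of modulus one. We fix one such function for each eigenvalue and call the resulting orthonormal set $\calE$. There is a sequence $(h_j)$ in $\O$ such that
\begin{equation} \label{eq: weak limit}
T^{h_j} f \to \E{f}{\calZ_1} \quad \text{weakly, for every } f \in L^2(\mu).
\end{equation}
Indeed, let $(g_i)$ be dense in $L^2(\calZ_1)^\perp$, and let $F_j$ consist of the first $j$ eigenvalues. By \eqref{eq: Bohr} and \eqref{eq: Wiener}, we can choose $h_j \in S(F_j, 1/j)$ with $|\langle T^{h_j} g_i, g_{i'} \rangle| < 1/j$ for all $i, i' \le j$.

\subsection{Nilsystems} \label{sec: nil}

An \emph{$s$-step nilsystem} is an action by translations on a nilmanifold $Y = G/\Gamma$ with its Haar measure. Here $G$ is an $s$-step nilpotent Lie group and $\Gamma$ is discrete and cocompact. We write $G_0$ for the identity component of $G$. For basic facts on nilmanifolds, see \cite{hk-book, leib1}.

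\begin{thm}[Structure theorem; \cite{hk, z} for $\Z$, and {\cite[Theorem 4.1.2]{gr}}; see also \cite{br}] \label{thm: structure}
An ergodic system has factors $\calZ_1 \subseteq \calZ_2 \subseteq \cdots$, starting with the Kronecker factor, such that $\calZ_s$ is an inverse limit of $s$-step nilsystems and the following holds. If $a_0, \dots, a_k \in \O$ are distinct, $k \le s+1$, and $f_0, \dots, f_k \in L^\infty(\mu)$, then $\M_n \int \prod_{i=0}^k T^{a_i n} f_i \, d\mu$ does not change when any $f_i$ is replaced by $\E{f_i}{\calZ_s}$.
\end{thm}

\begin{thm}[Leibman {\cite[Section 2]{leib1}, \cite[Theorem C]{leib2}}] \label{thm: Leibman}
Let $\Z^l$ act by translations $T^n$ on a nilmanifold $Y = G/\Gamma$, and let $y \in Y$.
\begin{enumerate}[1.]
\item For some $m \in \N$, the closure of $\{T^n y : n \in m\Z^l\}$ is a connected nilmanifold on which $m\Z^l$ acts by translations.
\item Suppose that $Y$ is connected and $q : \Z^d \to \Z^l$ is a polynomial map. If the image of $(T^{q(n)}y)$ in $W = [G_0,G_0] \backslash Y$ is dense, then $(T^{q(n)}y)$ is \emph{well-distributed} in $Y$. That is, $\UClim_n F(T^{q(n)}y) = \int_Y F$ for all $F \in C(Y)$.
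\end{enumerate}
\end{thm}

We recall the description of $W$ from \cite{fk1}. Since $Y$ is connected, $G = G_0\Gamma$, and $W$ is the torus $G_0/[G_0,G_0](\Gamma \cap G_0)$. An element $g\theta$ with $g \in G_0$ and $\theta \in \Gamma$ acts on it by the affine map $w \mapsto g \cdot \theta w \theta^{-1}$. By nilpotency, the character group has a filtration $\{1\} = \widehat W_0 \subseteq \dots \subseteq \widehat W_s = \widehat W$ such that
\begin{equation} \label{eq: unipotent}
\chi \in \widehat W_{i+1} \quad \Longrightarrow \quad \overline{\chi} \cdot T^h \chi \text{ is a constant times an element of } \widehat W_i.
\end{equation}
In particular, $\chi(T^n y) = e(P(n))$ for some real polynomial $P$.

\subsection{Properties of polynomials}

We need Weyl's theorem together with the decay of complete exponential sums. The following classical statement contains both.

\begin{lem} \label{lem: Weyl}
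For $D \ge 0$ and $\eps > 0$ there is $m = m(D,\eps) \in \N$ with the following property. If $P \in \R[x_1, \dots, x_d]$ has degree at most $D$ and $|\M_{n \in \Z^d} \, e(P(n))| \ge \eps$, then $m(P - P(0))$ has integer coefficients. In particular, $e(P)$ is $m\Z^d$-periodic.
\end{lem}

\begin{proof}
We use induction on $D$, the case $D = 0$ being trivial. Let $L = \lceil 2/\eps^2 \rceil$, $m' = m(D-1, \eps^2/2)$, and $Q = L! \, m'$. For $v \in \Z^d$,
\[
\eps^2 \le \M_n \Big| \frac1L \sum_{j=1}^L e(P(n+jv)) \Big|^2 \le \frac1L + \max_{1 \le j < L} \left| \M_n \, e(P(n+jv) - P(n)) \right|.
\]
So $e(P(n+jv) - P(n))$ is $m'\Z^d$-periodic in $n$ for some $1 \le j < L$. By telescoping, so is $e(P(n+Qv) - P(n))$. It follows that $v \mapsto e(P(\xi + Qv) - P(\xi))$ is a character for each $\xi \in \Z^d$.

Since $e(P)$ has nonzero mean on some coset of $Q\Z^d$, this character is trivial for some $\xi$. Then $P(\xi + Qv) - P(\xi)$ is an integer-valued polynomial in $v$, so its coefficients lie in $\frac{1}{D!}\Z$. Substituting $v = (n - \xi)/Q$ shows that $m = D! \, Q^D$ works.
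\end{proof}

\begin{cor} \label{cor: decay}
Let $p_1, \dots, p_k \in K[x_1, \dots, x_\ell]$ be $\O$-valued and independent, and let $\eps > 0$. Only finitely many tuples $(\gamma_1, \dots, \gamma_k)$ of characters of $\O$ satisfy $|\M_n \prod_i \gamma_i(p_i(n))| \ge \eps$, and these have finite order.
\end{cor}

\begin{proof}
Put $\mathbf{p} = (p_1, \dots, p_k)$, and apply Lemma \ref{lem: Weyl} in an integral basis. For an $m$ that does not depend on the tuple, the character $(\gamma_1, \dots, \gamma_k)$ of $\O^k$ is trivial on the subgroup generated by the vectors $\mathbf{p}(n+mh) - \mathbf{p}(n)$, where $n, h \in \O^\ell$. It suffices to show that these vectors span $K^k$ over $\Q$.

Let $e_j$ be a standard basis vector of $\O^\ell$ and let $a \in \O$. The span contains the coefficient of $t$ in $\mathbf{p}(n + tmae_j) - \mathbf{p}(n)$, which is $ma \, \partial_j \mathbf{p}(n)$. So it contains the $K$-span of the vectors $\partial_j \mathbf{p}(n)$. This is all of $K^k$, because a $K$-linear form vanishing on it gives a constant linear combination of the $p_i$.
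\end{proof}

\begin{lem} \label{lem: progression}
Let $p_1, \dots, p_k \in K[x]$ be jointly intersective, let $m \in \N$, and suppose $R \subseteq \O$ is not syndetic. Then there are $\xi \in \O$, $D \in \N$, and a F{\o}lner sequence $(\Phi_N)$ such that $p_i(\xi + D\O) \subseteq m\O$ for all $i$ and every set $\xi + D\Phi_N$ misses $R$.
\end{lem}

\begin{proof}
Choose $\xi$ with all $p_i(\xi) \in m\O$, and let $D$ be $m$ times a common denominator of the coefficients. The set $R' = \{n : \xi + Dn \in R\}$ is not syndetic, since otherwise $\xi + DR' \subseteq R$ would be. So the complement of $R'$ contains a translate of every box.
\end{proof}

\subsection{Reduction to linear families}

A \emph{family} is a tuple $(q_0, \dots, q_r)$, $r \ge 1$, of $\O$-valued polynomials in $K[x_1, \dots, x_\ell]$ such that $q_0 - q_i$ is nonconstant for every $i \ge 1$. It is \emph{linear} if all degrees are at most one. A function $f_0 \in L^\infty(\mu)$ is \emph{negligible} for the family if
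\begin{equation} \label{eq: negligible}
\M_n \int \prod_{i=0}^r T^{q_i(n)} f_i \, d\mu = 0
\end{equation}
for all $f_1, \dots, f_r \in L^\infty(\mu)$ and all $\M$. Subtracting one polynomial from every member does not change the integral. The next lemma is the usual PET induction \cite{pet}.

\begin{lem} \label{lem: PET}
A function that is negligible for all linear families is negligible for all families.
\end{lem}

\begin{proof}
After subtracting a member $q_i$ for which $\deg(q_0 - q_i)$ is largest, we may assume that $D = \deg q_0$ is the largest degree in the family. The \emph{leading form} of a polynomial is its homogeneous part of top degree. The \emph{weight} of a family records, for each positive degree, the number of distinct leading forms of that degree. Weights are well-ordered lexicographically, with higher degrees compared first. We use induction on the weight, among families in which $q_0$ has the largest degree. We may assume $D \ge 2$.

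Apply \eqref{eq: vdC}, taking for $x_n$ the product of the factors in \eqref{eq: negligible} with $q_i$ nonconstant. From now on, discard the constant members. Let $q$ be a member of least degree, chosen with a leading form different from that of $q_0$ unless all leading forms agree. Then $\M_n \langle x_{n+h}, x_n \rangle$ is an average as in \eqref{eq: negligible} for the polynomials
\[
q_i(n+h) - q(n) \quad \text{and} \quad q_i(n) - q(n),
\]
with $f_0$ attached to $q_0^*(n) = q_0(n+h) - q(n)$. The weight has decreased: the leading forms of degree above $\deg q$ are unchanged, and there is one fewer of degree $\deg q$.

Call $h$ \emph{good} if $\deg(q_0(n+h) - q_i(n)) \ge D-1$ for all $i \ge 0$. If $h$ and $h'$ both fail this for the same $i$, then the leading form of $q_0$ has zero derivative in the direction $h - h'$. So the remaining $h$ lie in finitely many cosets of a subgroup of infinite index, and they form a set of mean zero.

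For good $h$, the new polynomials form a family. Moreover, $q_0^*$ has the largest degree in it. Indeed, either $\deg q_0^* = D$, or all the old leading forms agree and every new polynomial has degree at most $D-1$. By induction, $\M_n \langle x_{n+h}, x_n \rangle = 0$ for good $h$, and \eqref{eq: negligible} follows.
\end{proof}

\section{Characteristic factors} \label{sec: factors}

\subsection{Proof of Theorem \ref{thm: C}}

The system is ergodic until the last paragraph of the proof.

\subsubsection{Uniformly almost periodic functions}

The definitions and lemmas here are adapted from \cite{tao}. Let $\ball$ be the unit ball of $L^\infty(\mu)$ with the weak topology of $L^2(\mu)$. It is compact and metrizable, and multiplication on it is separately continuous. Put
\[
\U_0 = \Big\{ \sum_{\chi \in \calE} c_\chi \chi \ : \ \sum_\chi |c_\chi| \le 1 \Big\}.
\]
Given $\U_s$, let $\U_{s+1}$ be the set of $u \in \ball$ whose orbit $(T^h u)_{h \in \O}$ lies in the closed convex hull, in the product space $\ball^\O$, of the sequences
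\begin{equation} \label{eq: generators}
(g \cdot v_h)_{h \in \O} \qquad \text{with } g \in \ball \text{ and all } v_h \in \U_s.
\end{equation}
Taking $g = 1$ shows that the sets $\U_s$ increase. By induction, each is compact, convex, and closed under products, complex conjugation, and translation by $T$. Indeed, the set of sequences \eqref{eq: generators} is closed under products, conjugation, and shifts of $h$, and these properties pass to its closed convex hull.

The scalar multiples of elements of $\bigcup_s \U_s$ therefore form a self-adjoint unital algebra. It is dense in $L^2(\calY)$ for a factor $\calY \supseteq \calZ_1$.

For a bounded function $w$ on $X$, or on any extension of $X$, define the $T$-invariant seminorm
\[
N_s(w) = \sup_{u \in \U_s} \Big| \int u w \Big|.
\]

\begin{lem} \label{lem: seminorms}
Let $s \ge 0$.
\begin{enumerate}[(i)]
\item For a bounded function $w$ on an extension of $X$, we have $N_{s+1}(w)^2 \le \M'_h \, N_s(\overline{w} \cdot T^h w)$.
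\item For $f, g \in \ball$ and every $\M$, we have $\M_t \, N_s(g \cdot T^t f) \le N_{s+1}(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $u \in \U_{s+1}$ we have $\int uw = |\Phi_N|^{-1} \sum_{h \in \Phi_N} \int T^h u \cdot T^h w$. This is a continuous linear functional of the orbit of $u$, so it suffices to bound that functional on the sequences \eqref{eq: generators}. By Cauchy--Schwarz,
\[
\Big| \int g \cdot \frac{1}{|\Phi_N|} \sum_{h \in \Phi_N} v_h \, T^h w \Big|^2
\le \frac{1}{|\Phi_N|^2} \sum_{h,h' \in \Phi_N} \int v_h \overline{v_{h'}} \cdot T^h w \cdot T^{h'} \overline{w}.
\]
Since $v_h \overline{v_{h'}} \in \U_s$, each integral on the right has modulus at most $N_s(\overline{w} \cdot T^{h-h'} w)$.

(ii) Choose $v_t \in \U_s$ with $\int v_t \, g \, T^t f \, d\mu = N_s(g \cdot T^t f)$. Let $u = \M_t \, T^{-t}(g v_t)$, the mean being taken weakly in $L^2(\mu)$. By invariance of the mean,
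\[
T^h u = \M_t \left( T^{-t} g \cdot T^{-t} v_{t+h} \right).
\]
The orbit of $u$ is thus a mean of sequences \eqref{eq: generators}, so $u \in \U_{s+1}$. Finally, $\int uf \, d\mu = \M_t \, N_s(g \cdot T^t f)$.
\end{proof}

\begin{lem} \label{lem: Y}
A bounded function $f_0$ with $\E{f_0}{\calY} = 0$ is negligible for all families.
\end{lem}

\begin{proof}
By Lemma \ref{lem: PET} we need only treat linear families, and constant terms can be absorbed into the functions. Since $N_r(f_0) = 0$ for all $r$, it suffices to prove
\[
\Big| \M_n \int \prod_{i=0}^r T^{l_i(n)} f_i \, d\mu \Big|^{2^r} \le C \, N_r(f_0) \qquad \text{for all } f_0, \dots, f_r \in \ball.
\]
Here $l_0, \dots, l_r$ are linear forms with $l_0 \ne l_i$ for $i \ge 1$, and $C$ depends only on these forms.

The case $r = 0$ is clear. For $r \ge 1$, subtract $l_r$ from every form, so that $l_r = 0 \ne l_0$. By \eqref{eq: vdC}, the squared modulus of the average is at most
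\[
\M'_h \Big| \M_n \int \prod_{i=0}^{r-1} T^{l_i(n)} \big( \overline{f_i} \cdot T^{l_i(h)} f_i \big) \, d\mu \Big|.
\]
By Jensen's inequality and induction, the $2^{r-1}$-th power of this is at most a constant times $\M'_h \, N_{r-1}(\overline{f_0} \cdot T^{l_0(h)} f_0)$.

The image of $l_0$ is a nonzero ideal, so it has finite index $I$. Push $\M'$ forward by $l_0$ and average its translates over the $I$ cosets. This gives an invariant mean on $\O$, so Lemma \ref{lem: seminorms}(ii) yields $\M'_h \, N_{r-1}(\overline{f_0} \cdot T^{l_0(h)} f_0) \le I \cdot N_r(f_0)$.
\end{proof}

\subsubsection{Joinings with decaying coefficients}

A \emph{self-joining} is a probability measure $\lambda$ on $X^{k+1}$, $k \ge 1$, that has all marginals equal to $\mu$ and is invariant under the diagonal action. We denote that action by $T$ as well, and write
\[
\Lambda(f_0, \dots, f_k) = \int f_0(x_0) \cdots f_k(x_k) \, d\lambda.
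\]
The next theorem is the main step. It involves no polynomials and uses only the additive group of $\O$.

\begin{thm} \label{thm: joining}
Let $\lambda$ be a self-joining of an ergodic system. Suppose that, for each $\eps > 0$, only finitely many $(\chi_0, \dots, \chi_k) \in \calE^{k+1}$ satisfy $|\Lambda(\chi_0, \dots, \chi_k)| \ge \eps$. Then $\Lambda$ is jointly weakly continuous on every product $\U_{s_0} \times \dots \times \U_{s_k}$, and
\begin{equation} \label{eq: Kronecker}
\Lambda(f_0, \dots, f_k) = \Lambda\left( \E{f_0}{\calZ_1}, \dots, \E{f_k}{\calZ_1} \right)
\end{equation}
for all bounded $\calY$-measurable $f_0, \dots, f_k$.
\end{thm}

\begin{proof}
On $\U_0^{k+1}$ we have $\Lambda(u_0, \dots, u_k) = \sum \Lambda(\chi_0, \dots, \chi_k) \prod_i \langle u_i, \chi_i \rangle$. By hypothesis this series converges uniformly, so its sum is continuous.

We now raise the indices one at a time. By symmetry, it is enough to assume continuity on $\U_s \times \calC$, where $\calC = \U_{s_1} \times \dots \times \U_{s_k}$, and to prove it on $\U_{s+1} \times \calC$. View $(X^{k+1}, \lambda)$ as an extension of $X$ through the coordinate $x_0$. Let $\calW$ be the convex hull of the functions $f_1(x_1) \cdots f_k(x_k)$ with $(f_1, \dots, f_k) \in \calC$. It is closed under products, negation, conjugation, and $T$. Fix $\eps > 0$.

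\medskip
\emph{Step 1: if all the components $w_\gamma$ are small, so is $N_{s+1}(w)$.}
Since $\Lambda$ is uniformly continuous on the compact set $\U_s \times \calC$, there are $v_1, \dots, v_L \in \U_s$ such that every $v \in \U_s$ has $\sup_\calC |\Lambda(v - v_i, \cdot)| \le \eps^2/2$ for some $i$. Hence
\[
N_s(w) \le \frac{\eps^2}{2} + \sum_{i=1}^L \Big| \int v_i w \, d\lambda \Big| \qquad (w \in \calW).
\]
Apply this to $\overline{w} \cdot T^h w \in \calW$. By Lemma \ref{lem: seminorms}(i) and \eqref{eq: Wiener},
\begin{equation} \label{eq: step 1}
N_{s+1}(w)^2 \le \frac{\eps^2}{2} + \sum_{i=1}^L \M'_h \left| \langle T^h w, \overline{v_i} w \rangle \right| \le \frac{\eps^2}{2} + L \sup_\gamma \|w_\gamma\|_2 \qquad (w \in \calW).
\end{equation}

\emph{Step 2: subtracting a translate removes the large components.}
Let $\delta = \eps^2/(2L)$. For $w \in \calW$, the set $F = \{\gamma : \|w_\gamma\|_2 > \delta\}$ has at most $\delta^{-2}$ elements. If $t \in S(F,\delta)$, then $w' = \frac12 (w - T^t w)$ belongs to $\calW$ and
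\[
\|w'_\gamma\|_2 = \tfrac12 |1 - \gamma(t)| \, \|w_\gamma\|_2 \le \delta \quad \text{for every } \gamma.
\]
So $N_{s+1}(w') \le \eps$ by \eqref{eq: step 1}. For $u \in \U_{s+1}$ and $t \in S(F,\delta)$, this gives
\[
\Big| \int uw \, d\lambda \Big| \le 2\eps + \Big| \int T^{-t}u \cdot w \, d\lambda \Big|.
\]
Average over $t \in S(F,\delta)$, using \eqref{eq: Bohr}, Cauchy--Schwarz, and \eqref{eq: Wiener}. Since $X$ is ergodic, the components of $u$ are $\langle u, \chi \rangle \chi$ with $\chi \in \calE$. We obtain, for all $(u, \mathbf{f}) \in \U_{s+1} \times \calC$,
\begin{equation} \label{eq: step 2}
|\Lambda(u, \mathbf{f})| \le 2\eps + C \Big( \sum_{\chi \in \calE} |\langle u, \chi \rangle|^2 \, |\Lambda(\chi, \mathbf{f})|^2 \Big)^{1/2},
\end{equation}
where $C$ depends only on $\delta$.

\medskip
\emph{Step 3: continuity.}
Let $(u, \mathbf{f})$ run through a sequence in $\U_{s+1} \times \calC$ in which one of the $k+1$ coordinates tends weakly to zero. Since $\calE \subseteq \U_s$, each term of the series in \eqref{eq: step 2} tends to zero. The tails of the series are uniformly small. Indeed, $\sum_\chi |\langle u, \chi \rangle|^2 \le 1$, and $\sup_\calC |\Lambda(\chi, \cdot)| \to 0$ along any sequence of distinct $\chi \in \calE$, because such a sequence tends weakly to zero. As $\eps$ was arbitrary, $\Lambda(u, \mathbf{f}) \to 0$.

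Half the difference of two elements of any $\U_i$ lies in $\U_i$. So multilinearity and telescoping give continuity on $\U_{s+1} \times \calC$, and the induction is complete.

\medskip
Finally, let $f_0, \dots, f_k \in \U_s$. By invariance, $\Lambda(f_0, \dots, f_k) = \Lambda(T^{h_j} f_0, \dots, T^{h_j} f_k)$, with $h_j$ as in \eqref{eq: weak limit}. Letting $j \to \infty$ gives \eqref{eq: Kronecker}. Both sides of \eqref{eq: Kronecker} are $L^2$-continuous in each variable, so the identity extends to $L^\infty(\calY)$ one variable at a time.
\end{proof}

\subsubsection{Conclusion of the proof}

Let $p_1, \dots, p_k$ be independent, put $p_0 = 0$, and fix an invariant mean. By the Riesz representation theorem there is a self-joining with
\[
\Lambda(f_0, \dots, f_k) = \M_n \int \prod_{i=0}^k T^{p_i(n)} f_i \, d\mu
\]
for continuous $f_i$, and hence for bounded $f_i$. If $\chi_i \in \calE$ has eigenvalue $\gamma_i$, then
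\[
\Lambda(\chi_0, \dots, \chi_k) = \Big( \int \chi_0 \cdots \chi_k \, d\mu \Big) \cdot \M_n \prod_{i=1}^k \gamma_i(p_i(n)).
\]
The integral vanishes unless $\gamma_0 \cdots \gamma_k = 1$. So Corollary \ref{cor: decay} shows that Theorem \ref{thm: joining} applies, and also that $\Lambda(\chi_0, \dots, \chi_k) = 0$ unless every $\gamma_i$ has finite order.

Given bounded $f_i$, we may project them to $\calY$ by Lemma \ref{lem: Y}, and then to $\calZ_1$ by \eqref{eq: Kronecker}. Expanding in eigenfunctions one variable at a time, we conclude that
\begin{equation} \label{eq: scalar}
\Lambda(f_0, \dots, f_k) = 0 \quad \text{whenever some } \E{f_i}{\calK_{rat}} = 0.
\end{equation}

The squared norm of the average of $\prod_{i=1}^k T^{p_i(n)} f_i$ over $\Phi_N$ is the average of
\[
\int \prod_{i=1}^k T^{p_i(n)} f_i \cdot T^{p_i(n')} \overline{f_i} \, d\mu
\]
over $(n,n') \in \Phi_N \times \Phi_N$. The $2k$ polynomials $p_i(n), p_i(n')$ in $2\ell$ variables are independent. Applying \eqref{eq: scalar} to them, with $f_0 = 1$, proves Theorem \ref{thm: C} for ergodic systems.

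In a general system, the mean ergodic theorem gives $\|\E{f}{\calK_m}\|_2^2 = \UClim_h \langle T^{mh} f, f \rangle$. This quantity is therefore the integral of the same quantity over the ergodic components. So the hypothesis $\E{f_i}{\calK_{rat}} = 0$ passes to almost every component, and dominated convergence completes the proof. \qed

\subsection{Multiples of one polynomial} \label{sec: compare}

The next lemma follows \cite[Proposition 2.7]{fra} and its adaptation in \cite[Section 3.2]{ab}.

\begin{lem} \label{lem: orbit}
Let $y$ be a point of a nilsystem. There are $m \in \N$ and a subnilmanifold $Y$ such that $(T^{q(n)} y)_{n \in \O}$ is well-distributed in $Y$ for every nonconstant $q \in K[x]$ with $q(\O) \subseteq m\O$.
\end{lem}

\begin{proof}
Take $m$ and the connected orbit closure $Y$ from Theorem \ref{thm: Leibman}(1). Let $\chi$ be a nontrivial character of the associated torus $W$. For $n \in m\O$ we have $\chi(T^n y) = e(P(n))$, where $P$ is a real polynomial on $K \otimes_\Q \R$. These values are dense in the circle. So we can write $P = P_0 + \sum_{i \ge 1} \alpha_i P_i$, where the $P_i$ have rational coefficients in an integral basis, $P_1$ is nonconstant, and $1, \alpha_1, \alpha_2, \dots$ are rationally independent.

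The differential of $q$ at $n \in \O$ is multiplication by $q'(n)$, which is invertible for some $n$. Thus $q(K \otimes_\Q \R)$ has interior, and $P_1 \circ q$ is nonconstant. Hence $P \circ q$ has an irrational coefficient outside its constant term. Lemma \ref{lem: Weyl} gives $\M_n \, \chi(T^{q(n)} y) = 0$. The image of the sequence in $W$ is therefore dense, and Theorem \ref{thm: Leibman}(2) applies.
\end{proof}

A \emph{correlation sequence} for a pattern $(a_0, \dots, a_k)$ of distinct elements of $\O$ is a function
\[
c(n) = \int \prod_{i=0}^k T^{a_i n} f_i \, d\mu, \qquad f_i \in L^\infty(\mu).
\]

\begin{prop} \label{prop: compare}
Let $c$ be a correlation sequence of an ergodic system. For $j \in \N$, let $q_j \in K[x]$ be nonconstant with $q_j(\O) \subseteq j!\O$, and let $\M^{(j)}$ be an invariant mean. Then
\[
\lim_{j \to \infty} \M^{(j)}_n \big( c(q_j(n)) - c(j!n) \big) = 0.
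\]
\end{prop}

\begin{proof}
By Theorem \ref{thm: structure}, a bounded function orthogonal to $L^2(\bigvee_s \calZ_s)$ is negligible for all linear families in one variable; to see this, merge the members with equal slopes. By Lemma \ref{lem: PET} it is negligible for all families in one variable. So we may project every $f_i$ to $\bigvee_s \calZ_s$. Bounded $L^1$-approximation of the $f_i$ approximates $c$ uniformly. We may therefore assume that $X$ is a nilsystem and the $f_i$ are continuous.

Put
\[
\phi_j(x,n) = \prod_i f_i(T^{a_i q_j(n)} x) - \prod_i f_i(T^{a_i j! n} x).
\]
By invariance of the mean and Fatou's lemma,
\[
\Big| \M^{(j)}_n \int \phi_j(x,n) \, d\mu(x) \Big| \le \int \limsup_{N \to \infty} \, \sup_{t \in \O} \Big| \frac{1}{|\Phi_N|} \sum_{n \in \Phi_N + t} \phi_j(x,n) \Big| \, d\mu(x).
\]
Apply Lemma \ref{lem: orbit} to the point $(x, \dots, x)$ and the action $T^{a_0 n} \times \dots \times T^{a_k n}$ on $X^{k+1}$. It shows that, for each $x$, the integrand on the right vanishes for all large $j$. Dominated convergence finishes the proof.
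\end{proof}

\section{Large intersections} \label{sec: large}

\subsection{Proof of Theorem \ref{thm: A}}

The $p_i$ are independent. Indeed, if $\sum_i c_i p_i$ is constant with $c_i \in \O$, then the constant lies in $m\O$ for every $m$. It is therefore zero, and so are the $c_i$.

Let $f = 1_A$, $g = \E{f}{\calK_{rat}}$, and $g_m = \E{f}{\calK_m}$. Choose $m$ with $\|g - g_m\|_1 \le \eps/(2k)$. Suppose that the set $R$ of $n$ satisfying the desired inequality is not syndetic, and take $\xi$, $D$, and $(\Phi_N)$ from Lemma \ref{lem: progression}. The polynomials $q_i(n) = p_i(\xi + Dn)$ are independent, and $T^{q_i(n)} g_m = g_m$. So for every $n$,
\[
\int f \prod_{i=1}^k T^{q_i(n)} g \, d\mu \ge \int f g_m^k \, d\mu - \frac{\eps}{2} = \int g_m^{k+1} \, d\mu - \frac{\eps}{2} \ge \mu(A)^{k+1} - \frac{\eps}{2}.
\]
By Theorem \ref{thm: C}, replacing $g$ by $f$ changes the average of the left side over $\Phi_N$ by $o(1)$. But $\int f \prod_i T^{q_i(n)} f \, d\mu \le \mu(A)^{k+1} - \eps$ for all $n \in \Phi_N$, a contradiction. \qed

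\subsection{Proof of Theorem \ref{thm: B}} \label{sec: B}

A constant intersective polynomial is zero, so we may assume that $p$ is nonconstant. If $r + s = 0$, the second assertion follows from the first. If $s/r \in \Q$, write $r = a\kappa$ and $s = b\kappa$ with $a, b$ coprime integers. Then $\kappa \in \O$ by B\'ezout's identity, and we can absorb it into $p$. So it suffices to treat the following patterns $(a_0, \dots, a_k)$ with distinct entries:
\[
(0, r, s), \qquad \text{and} \qquad (0, a, b, a+b) \text{ with } \gcd(a,b) = 1.
\]
Let $c(n) = \mu(\bigcap_i T^{-a_i n} A)$, and suppose that $\{n : c(p(n)) > \mu(A)^{k+1} - \eps\}$ is not syndetic.

\subsubsection{Localization}

Apply Lemma \ref{lem: progression} with $m = j!$. It gives polynomials $q_j(n) = p(\xi_j + D_j n)$ with values in $j!\O$, and invariant means $\M^{(j)}$ concentrated on $\{n : c(q_j(n)) \le \mu(A)^{k+1} - \eps\}$. Define a mean on $\O$ by
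\[
\sfL(\psi) = \lim_j \M^{(j)}_n \psi(j!n),
\]
with the limit taken along a non-principal ultrafilter.

Let $\Delta$ be the group of characters $n \mapsto \prod_{i=1}^k \gamma_i(a_i n)$, where the $\gamma_i$ range over the eigenvalues. For the corresponding eigenfunctions $\chi_i \in \calE$,
\[
\prod_{i=1}^k \gamma_i(a_i n) = \overline{\chi_1 \cdots \chi_k} \cdot \prod_{i=1}^k T^{a_i n} \chi_i.
\]
So multiplying a correlation sequence by an element of $\Delta$ amounts to multiplying each $f_i$ by an eigenfunction. For a finite set $F \subseteq \Delta$ and $t \in \N$, let $\eta = \prod_{\gamma \in F} |1 + \gamma|^{2t}$. Then $\eta c$ and $\eta$ are linear combinations of correlation sequences, and Proposition \ref{prop: compare} gives
\[
\sfL(\eta c) \le \big( \mu(A)^{k+1} - \eps \big) \, \sfL(\eta).
\]

The bound \eqref{eq: Bohr} is uniform in the characters, so $\sfL$ gives positive mass to every $S(F,\delta)$. Hence the means $\psi \mapsto \sfL(\eta\psi)/\sfL(\eta)$ concentrate on each $S(F,\delta)$ as $t \to \infty$. Take a weak-$*$ limit point as $t \to \infty$, and then another as $F$ exhausts $\Delta$. We obtain a mean $\sfL^*$ with three properties.
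\begin{enumerate}[(i)]
\item $\sfL^*(c) \le \mu(A)^{k+1} - \eps$.
\item $\sfL^*(|\gamma - 1|) = 0$ for every $\gamma \in \Delta$.
\item If $(0, b_1, \dots, b_m)$, $m \ge 2$, is a pattern that yields the same group $\Delta$, then the value of $\sfL^*$ on its correlation sequences does not change when each $f_i$ is replaced by $\E{f_i}{\calZ_{m-1}}$.
\end{enumerate}
Property (iii) is Theorem \ref{thm: structure} for the slopes $j! b_i$, since multiplication by an eigenfunction commutes with $\E{\cdot}{\calZ_{m-1}}$. We now show that (ii) and (iii) contradict (i).

\subsubsection{Three points}

Let $(0, b_1, b_2)$ be as in (iii). By (ii), $\sfL^*_n \|T^{b_i n} g - g\|_2 = 0$ for every eigenfunction $g$, and so for every $g \in L^2(\calZ_1)$. Together with (iii), this gives
\begin{equation} \label{eq: three}
\sfL^*_n \int f_0 \cdot T^{b_1 n} f_1 \cdot T^{b_2 n} f_2 \, d\mu = \int \prod_{i=0}^2 \E{f_i}{\calZ_1} \, d\mu.
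\end{equation}
For the pattern $(0,r,s)$ we get $\sfL^*(c) = \int \E{1_A}{\calZ_1}^3 \, d\mu \ge \mu(A)^3$, contrary to (i).

\subsubsection{Four points}

For the pattern $(0,a,b,a+b)$, the group $\Delta$ is the group of all eigenvalues, because $\gcd(a,b) = 1$. So \eqref{eq: three} holds with $(b_1,b_2) = (1,2)$. By (iii) and approximation, it suffices to prove
\begin{equation} \label{eq: four}
\sfL^*_n \int f \cdot T^{an} f \cdot T^{bn} f \cdot T^{(a+b)n} f \ge \Big( \int f \Big)^4
\end{equation}
for continuous $f : Y \to [0,1]$, where $Y = G/\Gamma$ is a $2$-step nilsystem factor of $X$. Write $T^n y = \tau_n y$.

We start with some standard facts. The open subgroup generated by $G_0$ and the $\tau_n$ has open invariant orbits. By ergodicity it is transitive, so we may assume that it equals $G$. The commutator $[g,g'] = gg'g^{-1}g'^{-1}$ is central and bimultiplicative, and the $\tau_n$ commute. So $[G,G] = [G_0,G]$ is connected. Thus $H = [G,G]/([G,G] \cap \Gamma)$ is a compact connected abelian group acting freely on $Y$, and $Y/H = G/[G,G]\Gamma$ is a group rotation.

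This rotation is the Kronecker factor of $Y$, by the following argument of Parry \cite{parry}. Let $\phi$ be an eigenfunction. By ergodicity, $H$ acts on $\phi$ by scalars, so $\phi \circ g$ is an eigenfunction for every $g \in G$. For $g$ near the identity, $\phi \circ g$ is not orthogonal to $\phi$, and hence is a multiple of it. These $g$ and the $\tau_n$ generate $G$. So all of $G$ acts on $\phi$ by scalars, and $[G,G]$ fixes $\phi$. Consequently, for functions on $Y$, the operator $\E{\cdot}{\calZ_1}$ is averaging over $H$.

Define a probability measure $\nu$ on $Y^\Z$ by
\[
\int \Psi \, d\nu = \sfL^*_n \int_Y \Psi\big( (T^{jn} y)_{j \in \Z} \big) \, dy \qquad (\Psi \in C(Y^\Z)).
\]
The next lemma is a localized form of the limit formula for nilsystems (compare \cite{z-nil, bhk}).

\begin{lem} \label{lem: law}
The measure $\nu$ is the image of Haar measure on $Y \times H \times H$ under the map
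\[
\Theta(y,u,v) = \big( u^j v^{\binom{j}{2}} y \big)_{j \in \Z}.
\]
\end{lem}

\begin{proof}
The characters of $G/[G,G]\Gamma$ are eigenfunctions. So by (ii), for any neighborhood $U$ of the identity in $G$, the mean $\sfL^*$ is concentrated on those $n$ for which $\tau_n = \sigma z \theta$ with $\sigma \in U$, $z \in [G,G]$, and $\theta \in \Gamma$. For such $n$ and $y = g\Gamma$,
\[
T^{jn} y = \sigma^j z^j [\theta,\sigma]^{\binom{j}{2}} \theta^j g\Gamma = \sigma^j \big( z[\theta,g] \big)^j [\theta,\sigma]^{\binom{j}{2}} y.
\]
As $U$ shrinks, $\sigma^j$ tends to the identity uniformly on $Y$, for each $j$. Hence $\nu$ is carried by the compact image of $\Theta$.

A point of that image is determined by its coordinates $(y, uy, u^2 v y)$ at $j = 0,1,2$. By \eqref{eq: three}, these coordinates are distributed under $\nu$ as $(y, uy, u'y)$, with $y, u, u'$ independent and Haar distributed. Haar measure on $(y,u,v)$ gives them the same distribution.
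\end{proof}

The remaining positivity argument goes back to \cite{bhk}. Write $H$ additively and put $F_y(h) = f(hy)$. Since $H$ is connected, multiplication by a nonzero integer preserves its Haar measure. So in Lemma \ref{lem: law} we may replace $v$ by $2v$, and we may also replace $y$ by $hy$. The left side of \eqref{eq: four} becomes
\[
\int_Y \int_{H^3} \prod_{j \in \{0,a,b,a+b\}} F_y\big( h + ju + j(j-1)v \big) \, dh \, du \, dv \, dy.
\]
Put $w = u + (a+b-1)v$ and $h' = h + aw - abv$. Since $ab \ne 0$, the triple $(h,h',w)$ is Haar distributed. The arguments of $F_y$ for $j = 0, a+b, a, b$ are, respectively,
\[
h, \qquad h + (a+b)w, \qquad h', \qquad h' + (b-a)w.
\]
The inner integral is therefore $\int_H R_y((a+b)w) \, R_y((b-a)w) \, dw$, where
\[
R_y(w) = \int_H F_y(h) F_y(h+w) \, dh = \sum_{\chi \in \widehat H} |\widehat{F_y}(\chi)|^2 \chi(w).
\]
Expanding gives a sum of nonnegative terms, one of which is $(\int_H F_y)^4$. Jensen's inequality in $y$ now yields \eqref{eq: four}. This contradicts (i) and proves Theorem \ref{thm: B}. \qed

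\section{Equidistribution in nilsystems} \label{sec: equi}

The proof of Theorem \ref{thm: A} in \cite{ab} rests on the following theorem. We have not used it, but it too follows from Theorem \ref{thm: joining}.

\begin{thm}[\cite{ab}]
Let $(X,T)$ be a connected ergodic $\Z^l$-nilsystem. Let $p_1, \dots, p_k : \Z^d \to \Z^l$ be polynomial maps whose $kl$ coordinates, together with $1$, are linearly independent over $\Q$. Then the points $x$ for which $(T^{p_1(n)}x, \dots, T^{p_k(n)}x)_{n \in \Z^d}$ is well-distributed in $X^k$ form a co-meager set of full measure.
\end{thm}

\begin{proof}
Let $W$ be the torus associated with $X$. By Theorem \ref{thm: Leibman}(2), the points in question are those for which the projected sequence is dense in $W^k$. They form a $G_\delta$ set, so it suffices to show that this set has full measure.

By \eqref{eq: unipotent} and induction, $\widehat W_i \subseteq \U_i$ for the system $W$. So $\calY$ is the whole $\sigma$-algebra of $W$. Consider the self-joining on $W^{2k}$ given by
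\[
\Lambda(f_1, \dots, f_k, f'_1, \dots, f'_k) = \M_{n,n'} \int_W \prod_{i=1}^k T^{p_i(n)} f_i \cdot T^{p_i(n')} f'_i.
\]
By Lemma \ref{lem: Weyl} and linear independence, $\Lambda$ vanishes on eigenfunctions unless all the eigenvalues have finite order. A connected ergodic nilsystem has no nontrivial eigenvalue of finite order. Theorem \ref{thm: joining}, whose proof applies unchanged to $\Z^l$-actions, now shows that $\Lambda$ is the product of the integrals.

Thus, for each nontrivial character of $W^k$, its averages along the sequence tend to zero in $L^2(W)$. Along a subsequence of boxes they tend to zero almost everywhere, for all such characters at once. So the projected sequence is dense for almost every $x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ab} E. Ackelsberg and V. Bergelson, \emph{Multiple recurrence and popular differences for polynomial patterns in rings of integers}, arXiv:2107.07626.

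\bibitem{abb} E. Ackelsberg, V. Bergelson, and A. Best, \emph{Multiple recurrence and large intersections for abelian group actions}, Discrete Anal. (2021), Paper No. 18.

\bibitem{berg} K. Berg, \emph{Quasi-disjointness in ergodic theory}, Trans. Amer. Math. Soc. \textbf{162} (1971), 71--87.

\bibitem{pet} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 337--349.

\bibitem{bhk} V. Bergelson, B. Host, and B. Kra, \emph{Multiple recurrence and nilsequences}, with an appendix by I. Ruzsa, Invent. Math. \textbf{160} (2005), 261--303.

\bibitem{br} V. Bergelson and D. Robertson, \emph{Polynomial multiple recurrence over rings of integers}, Ergodic Theory Dynam. Systems \textbf{36} (2016); arXiv:1409.7569.

\bibitem{bf} A. Best and A. Ferr\'e Moragues, \emph{Polynomial ergodic averages for certain countable ring actions}, Discrete Contin. Dyn. Syst. \textbf{42} (2022); arXiv:2105.04008.

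\bibitem{fra} N. Frantzikinakis, \emph{Multiple ergodic averages for three polynomials and applications}, Trans. Amer. Math. Soc. \textbf{360} (2008), 5435--5475.

\bibitem{fra-je} N. Frantzikinakis, \emph{Joint ergodicity of sequences}, Adv. Math. \textbf{417} (2023); arXiv:2102.09967.

\bibitem{fk1} N. Frantzikinakis and B. Kra, \emph{Polynomial averages converge to the product of integrals}, Israel J. Math. \textbf{148} (2005), 267--276.

\bibitem{fk2} N. Frantzikinakis and B. Kra, \emph{Ergodic averages for independent polynomials and applications}, J. London Math. Soc. \textbf{74} (2006), 131--142.

\bibitem{fu} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. \textbf{31} (1977), 204--256.

\bibitem{gr} J. Griesmer, \emph{Ergodic averages, correlation sequences, and sumsets}, Ph.D. thesis, The Ohio State University, 2009.

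\bibitem{hk} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. \textbf{161} (2005), 397--488.

\bibitem{hk-book} B. Host and B. Kra, \emph{Nilpotent Structures in Ergodic Theory}, Amer. Math. Soc., 2018.

\bibitem{kh} A. Khintchine, \emph{Eine Versch\"arfung des Poincar\'eschen ``Wiederkehrsatzes''}, Compositio Math. \textbf{1} (1935), 177--179.

\bibitem{leib1} A. Leibman, \emph{Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 201--213.

\bibitem{leib2} A. Leibman, \emph{Pointwise convergence of ergodic averages for polynomial actions of $\Z^d$ by translations on a nilmanifold}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 215--225.

\bibitem{mrr} J. Moreira, F. K. Richter, and D. Robertson, \emph{Disjointness for measurably distal group actions and applications}, arXiv:1708.01934.

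\bibitem{parry} W. Parry, \emph{Dynamical systems on nilmanifolds}, Bull. London Math. Soc. \textbf{2} (1970), 37--40.

\bibitem{pe} S. Peluse, \emph{On the polynomial Szemer\'edi theorem in finite fields}, Duke Math. J. \textbf{168} (2019), 749--774.

\bibitem{pp} S. Peluse and S. Prendiville, \emph{Quantitative bounds in the nonlinear Roth theorem}, Invent. Math. \textbf{238} (2024).

\bibitem{tao} T. Tao, \emph{A quantitative ergodic theory proof of Szemer\'edi's theorem}, Electron. J. Combin. \textbf{13} (2006), Research Paper 99.

\bibitem{z-nil} T. Ziegler, \emph{A non-conventional ergodic theorem for a nilsystem}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 1357--1370.

\bibitem{z} T. Ziegler, \emph{Universal characteristic factors and Furstenberg averages}, J. Amer. Math. Soc. \textbf{20} (2007), 53--97.

\end{thebibliography}

\end{document}
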